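\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\clsp}{\overline{\operatorname{span}}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Quasi-lattice ordered HNN extensions]{Quasi-lattice ordered HNN extensions and their Bass--Serre trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An Huef, Raeburn and Tolich found conditions under which an HNN extension of a quasi-lattice ordered group is quasi-lattice ordered and inherits amenability. We give a short proof of their theorem. Least upper bounds are found by a single descent in the Bass--Serre tree, which also shows that the height map preserves them. We prove that this property of the height map is enough to transfer amenability: the other axioms for a controlled map are not needed.
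\end{abstract}

\maketitle

\section{Introduction}

Nica associated two $C^*$-algebras to a quasi-lattice ordered group, one universal and one reduced, and called the ordered group amenable when they coincide \cite{Nica}. The Baumslag--Solitar groups with positive parameters are quasi-lattice ordered by a theorem of Spielberg \cite[Theorem~2.11]{Spielberg}, and amenable in this sense by a theorem of Clark, an Huef and Raeburn \cite[Theorem~A.1]{CHR}. An Huef, Raeburn and Tolich extended both results to HNN extensions \cite[Theorems~4.1 and~5.1]{HRT}. Here we simplify the two halves of their proof.

The first half is combinatorial. In \cite{HRT}, least upper bounds are constructed from normal forms in four cases, and two further lemmas compute their heights. We work instead in the Bass--Serre tree. A common upper bound of $x$ and $y$ determines two ascending paths with the same endpoint, and the bound can be lowered as long as the paths share their last edge. When they no longer do, they form the geodesic between the vertices of $x$ and $y$. So every descent stops at the same vertex. This gives the least upper bound and its height at once (Theorem~\ref{thm-ql}). The cancellation used in each step of the descent comes from \cite{Spielberg,HRT}. Bass--Serre theory also underlies the work of Chen and Li \cite{ChenLi}, who use normal forms to study least common multiples in graphs of totally ordered groups.

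The second half uses controlled maps, a technique due to Laca and Raeburn \cite[Proposition~6.6]{LR}. A controlled map in the sense of \cite{HRT} preserves least upper bounds and satisfies two axioms about minimal elements of its fibres. These axioms provide matrix units, and the algebra of each fibre is then analysed as a direct limit of matrix algebras over the algebra of the kernel. An Huef, Nucinkis, Sehnem and Yang replaced the minimal elements by decreasing sequences \cite[Definition~3.6 and \S6]{HNSY}; see \cite[\S7]{ChenLi} and \cite{DL} for later uses of the method. In Theorem~\ref{thm-map} we show that no axiom about the fibres is needed. We keep the reduction to the fibres from \cite{LR,HRT}, but replace their analysis by the observation that an element is determined by its matrix coefficients (Lemma~\ref{lem-fibre}). That principle is familiar from Hilbert modules and their Toeplitz algebras, as in \cite{FR}.

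The amenability of the HNN extension (Theorem~\ref{thm-amenable}) then follows in a few lines. Beyond Nica's basic constructions we use only textbook facts, which are stated in \S2 and at the start of \S4.

\section{Preliminaries}

Let $P$ be a submonoid of a discrete group $G$ with $P\cap P^{-1}=\{e\}$, and write $x\leq y$ when $y\in xP$. The common upper bounds in $P$ of $x_1,\dots,x_n\in G$ form the set $P\cap x_1P\cap\dots\cap x_nP$. The pair $(G,P)$ is \emph{quasi-lattice ordered} if each such set is empty or has a least element $z$, in which case the set is $zP$. Since $xP\cap yP=x(P\cap x^{-1}yP)$, induction on $n$ shows that this is equivalent to:
\begin{equation}\label{ql}
\text{for all $x,y\in G$, the set $xP\cap yP$ is empty or has the form $zP$.}
\end{equation}
We write $x\vee y$ for the least common upper bound of $x$ and $y$ in $P$, and $x\vee y=\infty$ if they have no common upper bound in $P$. If \eqref{ql} is only required for $x,y\in P$, then $(G,P)$ is \emph{weakly quasi-lattice ordered}. This is enough for the following constructions of Nica \cite{Nica} (see also \cite[\S2]{HNSY}).

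A \emph{covariant representation} of $P$ is a monoid homomorphism $W$ from $P$ to the isometries in a unital $C^*$-algebra such that
\begin{equation}\label{cov}
W_p^*W_q=\begin{cases}W_{p^{-1}(p\vee q)}W^*_{q^{-1}(p\vee q)}&\text{if $p\vee q<\infty$,}\\0&\text{if $p\vee q=\infty$.}\end{cases}
\end{equation}
The universal covariant representation $w$ generates the $C^*$-algebra
\[
C^*(P)=\clsp\{w_pw_q^*:p,q\in P\}.
\]
The formula $T_p\epsilon_x=\epsilon_{px}$ defines a covariant representation on $\ell^2(P)$, and hence the \emph{Toeplitz representation} $\pi_T$ of $C^*(P)$. The pair $(G,P)$ is \emph{amenable} if $\pi_T$ is injective. These definitions depend only on the monoid $P$, so we also say that $P$ is amenable.

We need two standard facts. First, the sum of a $C^*$-subalgebra and a closed ideal of a $C^*$-algebra is closed \cite[Theorem~3.1.7]{Murphy}. Second, let $K$ be an amenable group, let $u_k$ be the canonical unitaries in $C^*(K)$, and let $\tr$ be the tracial state with $\tr(u_k)=0$ for $k\neq e$. Then for every $C^*$-algebra $C$ the positive map
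\[
\id\otimes\tr:C\otimes_{\min}C^*(K)\to C
\]
is faithful, that is, it annihilates no nonzero positive element \cite[Theorem~2.6.8 and Proposition~4.1.9]{BO}.

\section{Join-preserving maps and amenability}

Let $(G,P)$ and $(K,Q)$ be weakly quasi-lattice ordered groups. We call a homomorphism $\mu:G\to K$ \emph{join-preserving} if $\mu(P)\subseteq Q$ and
\[
\mu(p\vee q)=\mu(p)\vee\mu(q)\quad\text{whenever $p,q\in P$ and $p\vee q<\infty$.}
\]
For $k\in Q$ put $P_k=P\cap\mu^{-1}(k)$. If $p,q\in P_e$ and $p\vee q<\infty$, then $p\vee q\in P_e$. So $(\ker\mu,P_e)$ is weakly quasi-lattice ordered, and the operation $\vee$ on $P_e$ is the restriction of that on $P$.

\begin{thm}\label{thm-map}
Let $(G,P)$ and $(K,Q)$ be weakly quasi-lattice ordered groups, and let $\mu:G\to K$ be join-preserving. If the group $K$ and the monoid $P_e$ are amenable, then so is $(G,P)$.
\end{thm}

Controlled maps are join-preserving by definition, so this contains \cite[Theorem~3.2]{HRT}. We assume the hypotheses of the theorem for the rest of this section. For $k\in Q$ let
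\[
D_k=\clsp\{w_pw_q^*:p,q\in P_k\}\quad\text{and}\quad H_k=\ell^2(P_k)\subseteq\ell^2(P),
\]
and put $D_\infty=\{0\}$. If $p,q\in P_j$ and $r,s\in P_k$, then by \eqref{cov} the product $w_pw_q^*w_rw_s^*$ is either $0$ or $w_{pq^{-1}(q\vee r)}w^*_{sr^{-1}(q\vee r)}$, where both subscripts lie in $P_{j\vee k}$. Hence
\begin{equation}\label{products}
D_jD_k\subseteq D_{j\vee k},
\end{equation}
and in particular each $D_k$ is a $C^*$-algebra.

\begin{lemma}\label{lem-fibre}
If $b\in D_k$ and $\pi_T(b)$ vanishes on $H_k$, then $b=0$.
\end{lemma}

\begin{proof}
Suppose first that $k=e$. The restriction of $w$ to $P_e$ is covariant, and gives a surjection $\rho:C^*(P_e)\to D_e$. The subspace $H_e$ reduces $T_p$ for $p\in P_e$, and $a\mapsto\pi_T(\rho(a))|_{H_e}$ is the Toeplitz representation of $C^*(P_e)$. This is injective by hypothesis. Writing $b=\rho(a)$, we get $a=0$ and hence $b=0$.

Now let $k$ be arbitrary. For $r,s\in P_k$ with $r\vee s<\infty$ we have $r\vee s\in P_k$. So \eqref{cov} gives $w_r^*w_s\in D_e$ for all $r,s\in P_k$, and it follows that $w_p^*bw_q\in D_e$ for all $p,q\in P_k$. Since $T_qH_e\subseteq H_k$, the operator $\pi_T(w_p^*bw_q)$ vanishes on $H_e$, and so $w_p^*bw_q=0$ by the first paragraph. Therefore $D_kbD_k=\{0\}$. In particular $b^*bb^*=0$, and $b=0$.
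\end{proof}

The remaining steps follow the pattern of \cite{LR} and \cite[\S3]{HRT}.

\begin{prop}\label{prop-core}
The representation $\pi_T$ is isometric on
\[
D:=\clsp\{w_pw_q^*:\mu(p)=\mu(q)\}.
\]
\end{prop}

\begin{proof}
For finite $I\subseteq Q$ let $D_I=\sum_{j\in I}D_j$. Suppose that $b=\sum_{j\in I}b_j\neq0$, where $b_j\in D_j$, and choose $k$ minimal among the indices with $b_k\neq0$. If $j\not\leq k$, then no element of $P_j$ lies below an element of $P_k$, and so $T_q^*H_k=\{0\}$ for $q\in P_j$. Thus $\pi_T(b)|_{H_k}=\pi_T(b_k)|_{H_k}$, which is nonzero by Lemma~\ref{lem-fibre}. So $\pi_T$ is injective on $D_I$.

Suppose that $I$ is $\vee$-closed, meaning that $i\vee j\in I\cup\{\infty\}$ for $i,j\in I$. Then $D_I$ is a $*$-algebra by \eqref{products}. We show by induction on $|I|$ that it is closed, starting from $D_\emptyset=\{0\}$. Let $k$ be minimal in $I$ and let $J=I\setminus\{k\}$. Then $i\vee j\in J\cup\{\infty\}$ for $i\in I$ and $j\in J$. So $D_J$ is closed by the inductive hypothesis, and is an ideal in $\overline{D_I}$ by \eqref{products}. Hence $D_I=D_k+D_J$ is closed.

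Thus $D_I$ is a $C^*$-algebra on which $\pi_T$ is injective, and therefore isometric. Every finite subset of $Q$ lies in a finite $\vee$-closed set: adjoin the least upper bounds of its bounded subsets. So $\pi_T$ is isometric on a dense subspace of $D$, and hence on $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-map}]
The representation $p\mapsto w_p\otimes u_{\mu(p)}$ satisfies \eqref{cov}, and so gives a homomorphism $\delta:C^*(P)\to C^*(P)\otimes_{\min}C^*(K)$. If $\chi$ is the trivial character of $K$, then $(\id\otimes\chi)\circ\delta=\id$, so $\delta$ is injective. Since $K$ is amenable, $\Psi:=(\id\otimes\tr)\circ\delta$ is a faithful positive map. It fixes $w_pw_q^*$ if $\mu(p)=\mu(q)$ and annihilates it otherwise, so its range lies in $D$. The matrix of $T_pT_q^*$ has zero diagonal when $p\neq q$, and hence
\[
(\pi_T(\Psi(a))\epsilon_x\mid\epsilon_x)=(\pi_T(a)\epsilon_x\mid\epsilon_x)\quad\text{for $a\in C^*(P)$ and $x\in P$.}
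\]
If $\pi_T(a)=0$, then the positive operator $\pi_T(\Psi(a^*a))$ has zero diagonal, and so is zero. Proposition~\ref{prop-core} gives $\Psi(a^*a)=0$, and therefore $a=0$.
\end{proof}

\section{Least upper bounds in HNN extensions}

Let $(G,P)$ be quasi-lattice ordered, let $\phi:A\to B$ be an isomorphism between subgroups of $G$, and let
\[
G^*=\langle G,t\mid t^{-1}at=\phi(a)\text{ for }a\in A\rangle.
\]
We write $P^*$ for the submonoid generated by $P$ and $t$. The \emph{height map} $\theta:G^*\to\Z$ is the homomorphism which vanishes on $G$ and sends $t$ to $1$.

The group $G$ embeds in $G^*$, and the following graph is a tree, the \emph{Bass--Serre tree} \cite[\S\S I.5.1--I.5.3]{Serre}. Its vertices are the cosets $xG$ and its edges are the cosets $xA$, for $x\in G^*$, and the edge $xA$ goes from $xG$ to $xtG$. (The absence of circuits is a restatement of Britton's lemma \cite[\S IV.2]{LS}.) We treat vertices and edges as subsets of $G^*$, so that each edge is contained in its initial vertex.

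We write $[u,v]$ for the unique path without backtracking from $u$ to $v$; it may traverse edges in either direction. The vertex $xG$ has height $\theta(x)$, and each edge raises the height by one. A path is \emph{ascending} if it traverses each of its edges forwards. Such a path cannot backtrack.

The next theorem is \cite[Theorem~4.1]{HRT}, together with the location of the least upper bound.

\begin{thm}\label{thm-ql}
With the above notation, suppose that:
\begin{enumerate}
\item $\phi(A\cap P)=B\cap P$;
\item for each $g\in G$, the set $gA\cap P$ is empty or has a least element;
\item if $g,h\in B$ and $g\vee h<\infty$, then $g\vee h\in B$.
\end{enumerate}
Then $(G^*,P^*)$ is quasi-lattice ordered. Moreover, if $x,y\in G^*$ and $xP^*\cap yP^*\neq\emptyset$, then $xP^*\cap yP^*=mP^*$, where $mG$ is the unique highest vertex of $[xG,yG]$.
\end{thm}

We assume (1)--(3) in the two lemmas below. Hypothesis (1) says that
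\begin{equation}\label{slide}
(A\cap P)t=t(B\cap P),
\end{equation}
and (2) says that each nonempty set $gA\cap P$ has the form $p(A\cap P)$.

Positive words give ascending paths. Indeed, write $z\in xP^*$ as $xp_0tp_1\cdots tp_n$ with $p_i\in P$, and let $z_i=xp_0tp_1\cdots tp_i$. The edge $z_iA$ goes from $z_iG$ to $z_{i+1}G$, and so
\begin{equation}\label{path}
\text{$[xG,zG]$ is the ascending path with edges $z_0A,\dots,z_{n-1}A$.}
\end{equation}
Our first lemma takes the place of the normal form in \cite[Lemma~4.2]{HRT}.

\begin{lemma}\label{lem-one}
Let $x\in G^*$, and let $v$ be a vertex which meets $xP^*$. Then $xP^*\cap v=\sigma P$ for some $\sigma\in v$. If $v\neq xG$, then we can take $\sigma=ct$, where $c\in xP^*$ and $cA$ is the last edge of $[xG,v]$.
\end{lemma}

\begin{proof}
We use induction on the length of $[xG,v]$. A positive word of height zero contains no $t$, so $xP^*\cap xG=xP$. Suppose that $v\neq xG$. Let $f$ be the last edge of the ascending path $[xG,v]$, and let $u$ be the initial vertex of $f$. By \eqref{path}, every $z\in xP^*\cap v$ has the form $z_{n-1}tp_n$ with $z_{n-1}\in xP^*\cap f$. Conversely, all such products lie in $xP^*\cap v$. Thus
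\[
xP^*\cap v=(xP^*\cap f)tP.
\]
In particular $xP^*$ meets $f\subseteq u$, and by induction $xP^*\cap u=\rho P$ for some $\rho\in u$. Now $\rho^{-1}f$ is a coset of $A$ in $G$, so (2) gives
\[
xP^*\cap f=\rho(P\cap\rho^{-1}f)=c(A\cap P)
\]
for some $c\in xP^*\cap f$. By \eqref{slide}, $xP^*\cap v=c(A\cap P)tP=ctP$.
\end{proof}

\begin{lemma}\label{lem-two}
Let $x,y\in G^*$, and let $v$ be a vertex which meets $U:=xP^*\cap yP^*$. Then $U\cap v=m_vP$ for some $m_v\in v$. If $[xG,v]$ and $[yG,v]$ have a common last edge, then $m_v\in Ut$.
\end{lemma}

\begin{proof}
Write $xP^*\cap v=\sigma P$ and $yP^*\cap v=\tau P$ as in Lemma~\ref{lem-one}, and put $g=\sigma^{-1}\tau\in G$. Then $U\cap v=\sigma(P\cap gP)$ is nonempty, so $e\vee g<\infty$ in $(G,P)$, and we can take $m_v=\sigma(e\vee g)$.

If the paths have a common last edge, then $\sigma=ct$ and $\tau=dt$, where $c\in xP^*$, $d\in yP^*$ and $cA=dA$. So $g=t^{-1}(c^{-1}d)t\in B$, and $e\vee g\in B$ by (3). Thus both $\sigma^{-1}m_v=e\vee g$ and $\tau^{-1}m_v=g^{-1}(e\vee g)$ lie in $B\cap P$. By \eqref{slide},
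\[
m_v\in c(A\cap P)t\cap d(A\cap P)t\subseteq Ut.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ql}]
Elements of $P^*\cap(P^*)^{-1}$ have height zero, and hence lie in $P\cap P^{-1}=\{e\}$. So by \eqref{ql} it suffices to prove the last assertion.

Let $z\in U:=xP^*\cap yP^*$. Heights in $U$ are bounded below by $\theta(x)$, so we can choose $z'$ of least height among the elements of $U$ with $z'\leq z$. Let $v=z'G$. By Lemma~\ref{lem-two} we have $m_v\leq z'\leq z$. The paths $[xG,v]$ and $[yG,v]$ are ascending by \eqref{path}. They have no common last edge, for otherwise $m_vt^{-1}$ would be an element of $U$ below $z$ with smaller height than $z'$. So going up $[xG,v]$ and then down $[yG,v]$ gives a path without backtracking. This path must be $[xG,yG]$, and $v$ is its unique highest vertex.

In particular, $v$ does not depend on $z$, and therefore $U\subseteq m_vP^*$. The reverse inclusion holds because $m_v\in U$.
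\end{proof}

\section{Amenability of the HNN extension}

We can now deduce \cite[Theorem~5.1]{HRT}.

\begin{thm}\label{thm-amenable}
Under the hypotheses of Theorem~\ref{thm-ql}, amenability of $(G,P)$ implies amenability of $(G^*,P^*)$.
\end{thm}

\begin{proof}
Suppose that $x,y\in P^*$ have a common upper bound $z$. By \eqref{path}, the path $[G,xG]$ followed by $[xG,zG]$ is ascending, and so equals $[G,zG]$. Thus $xG$ lies on the ascending path $[G,zG]$, and likewise so does $yG$. The highest vertex of $[xG,yG]$ is therefore one of its endpoints, and Theorem~\ref{thm-ql} gives
\[
\theta(x\vee y)=\max\{\theta(x),\theta(y)\}.
\]
So $\theta$ is a join-preserving map from $(G^*,P^*)$ to $(\Z,\N)$. The group $\Z$ is amenable and $P^*\cap\ker\theta=P$, so Theorem~\ref{thm-map} applies.
\end{proof}

\begin{example}
For $c,d\geq1$, take $(G,P)=(\Z,\N)$, $A=d\Z$, $B=c\Z$ and $\phi(dn)=cn$. Hypothesis (1) is clear, (2) holds because $\N$ is well-ordered, and (3) holds because $g\vee h=\max\{g,h,0\}$. Theorem~\ref{thm-map}, applied to the identity map, shows that $(\Z,\N)$ is amenable. So the Baumslag--Solitar group $\langle b,t\mid b^dt=tb^c\rangle$, with the cone generated by $b$ and $t$, is quasi-lattice ordered and amenable in Nica's sense. This recovers the results of \cite{Spielberg} and \cite{CHR} quoted in the introduction.
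\end{example}

\end{document}
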